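\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,paralist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newenvironment{romanlist}{\begin{compactenum}[\itshape i)]}{\end{compactenum}}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\Om}{\Omega}
\newcommand{\te}{\theta}
\newcommand{\bte}{{\boldsymbol{\theta}}}
\newcommand{\balpha}{{\boldsymbol{\alpha}}}
\newcommand{\bbeta}{{\boldsymbol{\beta}}}
\newcommand{\ot}{\otimes}
\newcommand{\zd}{z^{\dagger}}
\newcommand{\out}{{\mathrm{out}}}
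\newcommand{\inc}{{\mathrm{in}}}
\DeclareMathOperator{\supp}{supp}

\title[Inverse scattering for integrable gauge theories]{A short proof of the inverse scattering theorem for integrable global gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lechner and Sch\"utzenhofer attached a net of field algebras on two-dimensional Minkowski space to every analytic, crossing symmetric factorizing S-matrix with finitely many massive species and a compact gauge group. They proved that this net is asymptotically complete and has the prescribed S-matrix as soon as the vacuum is cyclic for one double cone algebra. A self-contained proof of this result is given which does not need the theorems of Haag-Ruelle theory. Its main step is to show that a Haag-Ruelle operator, applied to a velocity-ordered product of single particle vectors, inserts its own particle at the proper place. Existence, Bose symmetry and Fock structure of the collision states then come out of a single induction. The relative wedge-locality of the underlying fields is also proved, by reduction to the single particle space.
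\end{abstract}

\maketitle

\section{Introduction}

In an integrable quantum field theory in two dimensions, every collision is composed of elastic two-body collisions. One matrix-valued function $S$ of the rapidity therefore describes the whole interaction, and it is natural to ask for a construction of the theory from $S$. The form factor program \cite{Smi} approaches this question through matrix elements of point-like fields. The operator-algebraic program, which goes back to Schroer \cite{Sch}, begins with explicit fields localized in wedges and obtains local algebras as intersections of wedge algebras. For one neutral species, it was developed in \cite{Le03,BL,Le08}.

Lechner and Sch\"utzenhofer \cite{LS} treated general massive particle spectra with a global gauge group. They constructed two fields $\phi,\phi'$ and proved their relative wedge-locality \cite[Thm.~3.2]{LS}. On this basis they obtained the inverse scattering theorem \cite[Prop.~5.1, Prop.~5.2, Thm.~5.3]{LS}: If the vacuum is cyclic for the field algebra of a double cone, the model is asymptotically complete and its scattering operator is the factorizing one determined by $S$. Later work on the cyclicity hypothesis \cite{AL} relies on this theorem.

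The proof in \cite{LS}, like its predecessors \cite{BBS,Le08}, rests on general Haag-Ruelle theory \cite{Ara}. From there it takes the existence of collision states, their Bose symmetry, and their continuous dependence on the single particle vectors. These facts require Cook's method and the computation of scalar products of collision states. The states are then identified by commuting $\phi$ through a product of Haag-Ruelle operators. Duell's scattering theory for wedge-local models \cite{Due}, applied to deformed theories in \cite{DD}, exploits operators in opposite wedges which create the same vector from the vacuum. It also proceeds by Cook's method and a separate proof of the Fock structure.

The purpose of this article is to show that the general theory can be dispensed with. We use the same geometric mechanism as these authors, but reverse the roles: {\em one} Haag-Ruelle operator is commuted through a product of wedge-local creation operators. We create the slower particles with $\phi$, which multiplies from the left, and the faster ones with $\phi'$, which multiplies from the right. At late times the Haag-Ruelle operator lies between the two families of wedges. It passes through to the vacuum, and its particle ends up in the middle of the product. By induction, any product of Haag-Ruelle operators, taken in any order, converges on the vacuum to an explicit vector. No Cook argument, clustering estimate or approximation of single particle vectors is needed for this. The M\o ller operators just identify functions which agree on a region of ordered rapidities, and the S-matrix can be read off in one line.

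We also prove wedge-locality, without computing any $n$-particle kernel. The idea behind this part is known. Bischoff and Tanimoto \cite{BT} reduced the corresponding problem on a light ray to two particles, and general twists were treated in \cite{CL}. That contractions of a crossing symmetric operator preserve a standard subspace is shown in \cite{CGL}, see also \cite[Lemma~2.7]{Yan}. We use an elementary form of this fact, together with polarization.

Section~2 fixes the setting, which is that of \cite{LS}. Wedge-locality is proved in Section~3. In Section~4 we estimate commutators between local operators and creation operators, and Section~5 contains the induction and the main result, Theorem~\ref{thm:main}. None of the results of the papers mentioned above is assumed.

\section{S-matrices and their Fock spaces}

Let $G$ be a compact Lie group and $\Q$ a finite set of classes of irreducible unitary representations $V_{1,q}$ of $G$ on spaces $\K_q$. The set $\Q$ is closed under conjugation, and each $q$ has a mass $m(q)=m(\bar q)>0$. We put $\K:=\bigoplus_q\K_q$, $V_1:=\bigoplus_qV_{1,q}$, and choose an orthonormal basis $\{e^\alpha\}$ adapted to this sum, so that each index has a mass $m_\alpha$. Charge conjugation is an involution $\alpha\mapsto\bar\alpha$ with $m_{\bar\alpha}=m_\alpha$ such that the antiunitary $(\Gamma v)^\alpha:=\overline{v^{\bar\alpha}}$ commutes with $V_1$.

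The single particle space is $\Hil_1:=L^2(\Rl,d\te)\ot\K$. The translation $U_1(x)$ multiplies the component $\alpha$ by $e^{ip_{m_\alpha}(\te)\cdot x}$, where $p_m(\te):=m(\cosh\te,\sinh\te)$ and $p\cdot x=p_0x_0-p_1x_1$. Scalar products are linear in the second entry, repeated tensor indices are summed over, and $S^{\alpha\beta}_{\gamma\delta}:=(e^\alpha\ot e^\beta,S\,e^\gamma\ot e^\delta)$. We write $\Sigma:=\{\zeta\in\Cl:0\leq{\rm Im}\,\zeta\leq\pi\}$.

\begin{definition}\label{def:S}
An S-matrix is a bounded continuous map $S:\Sigma\to\mathcal{B}(\K\ot\K)$, analytic in the interior of $\Sigma$, such that for $\te,\te'\in\Rl$:
\begin{romanlist}
\item $S(\te)^*=S(\te)^{-1}=S(-\te)$.
\item With $S_{12}=S\ot1$ and $S_{23}=1\ot S$,
\[
S_{12}(\te)S_{23}(\te+\te')S_{12}(\te')=S_{23}(\te')S_{12}(\te+\te')S_{23}(\te).
\]
\item $S^{\alpha\beta}_{\gamma\delta}(\te)=0$ unless $m_\alpha=m_\delta$ and $m_\beta=m_\gamma$.
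\item $S(\te)$ commutes with $V_1(g)\ot V_1(g)$, $g\in G$.
\item $S^{\alpha\beta}_{\gamma\delta}(\te)=S^{\bar\delta\bar\gamma}_{\bar\beta\bar\alpha}(\te)$.
\item $S^{\alpha\beta}_{\gamma\delta}(i\pi-\te)=S^{\bar\gamma\alpha}_{\delta\bar\beta}(\te)$.
\end{romanlist}
\end{definition}

We fix such an $S$ and, following \cite{LM}, encode it in the operator
\[
(T\Psi)(\te_1,\te_2):=S(\te_2-\te_1)\Psi(\te_2,\te_1),\qquad\Psi\in\Hil_1\ot\Hil_1.
\]
Let $T_k$ be $T$ acting on the factors $k,k+1$ of $\Hil_1^{\ot n}$. By {\em i)} and {\em ii)}, the $T_k$ are unitary involutions obeying the braid relations. Sending the transposition $\tau_k=(k,k+1)$ to $T_k$ thus defines a unitary representation $D_n$ of the permutation group $\frS_n$. It has the form
\begin{equation}\label{eq:D}
(D_n(\pi)\Psi)(\bte)=S_n^\pi(\bte)\Psi(\bte\pi),\qquad\bte\pi:=(\te_{\pi(1)},\dots,\te_{\pi(n)}),
\end{equation}
with unitary matrices $S_n^\pi(\bte)$ which are products of factors $S$. We put
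\[
P_n:=\frac1{n!}\sum_{\pi\in\frS_n}D_n(\pi),\qquad\Hil_n:=P_n\Hil_1^{\ot n},\qquad\Hil:=\bigoplus_{n\geq0}\Hil_n,\qquad\Hil_0=\Cl\Om,
\]
and denote by $\DD\subset\Hil$ the vectors of finite particle number. If $S$ is the flip, we obtain the Bose Fock space and write $P_n^+,\Hil_n^+,\Hil^+$.

By {\em iii)} and {\em iv)}, the tensor powers of $U_1$ and $V_1$ commute with the $T_k$, so they restrict to commuting representations $U,V$ on $\Hil$. As in \cite[Sect.~2 and~5]{LS}, the particles are required to be stable: for $q\in\Q$, the mass shell of $m(q)$ is isolated in the energy-momentum spectrum of the subspace of charge $q$. This will be used only in the last step of the proof of Theorem~\ref{thm:main}~{\em i)}.

An $S$-symmetric function can be prescribed freely on either of the regions
\[
E_\out:=\{\bte\in\Rl^n:\te_1<\dots<\te_n\},\qquad E_\inc:=\{\bte\in\Rl^n:\te_1>\dots>\te_n\}.
\]

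\begin{lemma}\label{lem:chamber}
Let $E$ be $E_\out$ or $E_\inc$. Then $\Psi\mapsto\sqrt{n!}\,\Psi|_E$ is a unitary from $\Hil_n$ onto $L^2(E)\ot\K^{\ot n}\subset\Hil_1^{\ot n}$, with inverse $\sqrt{n!}\,P_n$.
\end{lemma}
\begin{proof}
For $\Psi\in\Hil_n$, the function $\|\Psi(\bte)\|$ is symmetric by \eqref{eq:D}, so the map is isometric. If $\Phi$ vanishes outside $E$, then $D_n(\pi)\Phi$ vanishes on $E$ for $\pi\neq{\rm id}$. Hence $n!\,P_n\Phi=\Phi$ on $E$.
\end{proof}

The TCP operator is the antiunitary $J(\psi_1\ot\dots\ot\psi_n):=\Gamma\psi_n\ot\dots\ot\Gamma\psi_1$. Properties {\em i)} and {\em v)} give $\overline{S^{\bar\beta\bar\alpha}_{\bar\delta\bar\gamma}(-\te)}=S^{\alpha\beta}_{\gamma\delta}(\te)$, which says $JTJ=T$. Thus $JT_kJ=T_{n-k}$, and $J$ commutes with $P_n$. For $\xi\in\Hil_1$, we define the creation operator $\zd(\xi)$ on $\DD$ by the first of the following formulas. Its reflection $\zd(\xi)':=J\zd(J\xi)J$ then obeys the second,
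\[
\zd(\xi)\Psi=\sqrt{n+1}\,P_{n+1}(\xi\ot\Psi),\qquad\zd(\xi)'\Psi=\sqrt{n+1}\,P_{n+1}(\Psi\ot\xi),\qquad\Psi\in\Hil_n.
\]
The adjoints $z(\xi)$ and $z(\xi)'$ act on $\Hil_n$ as $\sqrt n$ times the contraction of the first, respectively last, tensor factor with $\xi$. All four operators have norm at most $\sqrt{n+1}\,\|\xi\|$ on $\Hil_n$. It is useful to think of
\[
|\psi_1\cdots\psi_n\rangle:=\sqrt{n!}\,P_n(\psi_1\ot\dots\ot\psi_n)
\]
as a word. Since $P_{n+1}(1\ot P_n)=P_{n+1}=P_{n+1}(P_n\ot1)$, the two creation operators add letters at its two ends,
\begin{equation}\label{eq:words}
\zd(\xi)|\psi_1\cdots\psi_n\rangle=|\xi\,\psi_1\cdots\psi_n\rangle,\qquad\zd(\xi)'|\psi_1\cdots\psi_n\rangle=|\psi_1\cdots\psi_n\,\xi\rangle.
\end{equation}

\begin{lemma}\label{lem:comm}
For $\xi,\eta\in\Hil_1$, define a bounded operator $K_n$ on $\Hil_1^{\ot n}$ by
\[
\langle\Phi,K_n\Psi\rangle:=\langle\Phi\ot\eta,\,T_n\cdots T_1(\xi\ot\Psi)\rangle.
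\]
Then $[\zd(\eta)'+z(\eta)',\,\zd(\xi)+z(\xi)]=P_n(K_n-K_n^*)$ on $\Hil_n$.
\end{lemma}
\begin{proof}
The creation operators commute by \eqref{eq:words}, and so do their adjoints. Let $\Phi,\Psi\in\Hil_n$. The permutations $\tau_j\cdots\tau_1$, $0\leq j\leq n$, represent the left cosets of the stabilizer of $1$ in $\frS_{n+1}$, and this stabilizer fixes $\xi\ot\Psi$. Therefore
\[
\langle\Phi,z(\eta)'\zd(\xi)\Psi\rangle=\sum_{j=0}^n\langle\Phi\ot\eta,\,T_j\cdots T_1(\xi\ot\Psi)\rangle.
\]
As $T_1,\dots,T_{n-1}$ fix $\Phi\ot\eta$, the terms with $j<n$ add up to $n\langle\Phi\ot\eta,\xi\ot\Psi\rangle=\langle z(\xi)\Phi,z(\eta)'\Psi\rangle$. Thus $[z(\eta)',\zd(\xi)]=P_nK_n$ on $\Hil_n$. Taking adjoints gives $[\zd(\eta)',z(\xi)]=-P_nK_n^*$.
\end{proof}

\section{Wedge-local fields}

We write $\hat h(p):=\int d^2x\,h(x)e^{ip\cdot x}$. For $f\in\Ss(\Rl^2)\ot\K$, let $f^\pm\in\Hil_1$ have the components $f^\pm_\alpha(\te):=\frac1{2\pi}\hat f_\alpha(\pm p_{m_\alpha}(\te))$, and put $f^*(x):=\Gamma f(x)$. The maps $f\mapsto f^\pm$ are continuous, and $(f^*)^+=Jf^-$. The two fields of the model are
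\[
\phi(f):=\zd(f^+)+z(Jf^-),\qquad\phi'(f):=\zd(f^+)'+z(Jf^-)'.
\]
On $\DD$ they are linear and strongly continuous in $f$, and taking the adjoint replaces $f$ by $f^*$. Conjugation with $U(x)$ or $V(g)$ replaces $f$ by $f(\,\cdot-x)$ or $V_1(g)f$.

Let $W_R:=\{x:x_1>|x_0|\}$ and $W_L:=-W_R$. All the complex analysis we need takes place in $\Hil_1$. Let $H$ be the real vector space of those $\xi\in\Hil_1$ which extend to bounded continuous functions on $\Sigma$, analytic in the interior, with $\xi(\te+i\pi)=\Gamma\xi(\te)$. For $\psi\in\Hil_1$, define an operator $R_\psi$ on $\Hil_1$ by
\[
\langle\eta,R_\psi\xi\rangle:=\langle\psi\ot\eta,\,T(\xi\ot\psi)\rangle.
\]

\begin{lemma}\label{lem:H}
Let $f=f^*\in C_c^\infty(W_R)\ot\K$ and $g=g^*\in C_c^\infty(W_L)\ot\K$.
\begin{romanlist}
\item $g^+\in H$, and $\langle f^+,\xi\rangle$ is real for all $\xi\in H$.
\item $R_\psi H\subset H$ for all $\psi\in\Hil_1$.
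\end{romanlist}
\end{lemma}
\begin{proof}
{\em i)} The functions $f^+,g^+$ are entire. For $\zeta=\te+i\lambda$ we have
\[
|e^{ip_m(\zeta)\cdot x}|=e^{-m\sin\lambda\,(x_0\sinh\te-x_1\cosh\te)},
\]
so $g^+(\zeta)$ and $f^+(\bar\zeta)$ are bounded on $\Sigma$ by $Ce^{-c\sin\lambda\cosh\te}$ with some $c>0$. From $p_m(\te\pm i\pi)=-p_m(\te)$ we get $g^+(\te+i\pi)=\Gamma g^+(\te)$ and $f^+(\te-i\pi)=\Gamma f^+(\te)$. In particular $g^+\in H$. For $\xi\in H$, the analytic function $w(\zeta):=(f^+(\bar\zeta),\xi(\zeta))$ satisfies $w(\te+i\pi)=\overline{w(\te)}$. Its integrals across the strip tend to zero as $\te\to\pm\infty$, by dominated convergence. Cauchy's theorem gives $\int_\Rl w=\int_\Rl\overline w$.

{\em ii)} The operator $R_\psi$ multiplies by the restriction to $\Rl$ of the matrix function
\[
r(\zeta)^\beta_\gamma=\int d\te'\;\overline{\psi^\alpha(\te')}\,S^{\alpha\beta}_{\gamma\delta}(\zeta-\te')\,\psi^\delta(\te'),
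\]
which inherits boundedness, continuity and analyticity from $S$. Definition~\ref{def:S}~{\em vi)} and~{\em i)} give $S^{\alpha\beta}_{\gamma\delta}(\te+i\pi)=\overline{S^{\delta\bar\beta}_{\bar\gamma\alpha}(\te)}$. Hence $r(\te+i\pi)=\Gamma r(\te)\Gamma$, and multiplication by $r$ preserves $H$.
\end{proof}

\begin{theorem}\label{thm:wedge}
Let $a\in\Rl^2$, and let $f,g\in\Ss(\Rl^2)\ot\K$ be supported in $W_R+a$ and $W_L+a$, respectively. Then $[\phi'(f),\phi(g)]=0$ on $\DD$.
\end{theorem}
\begin{proof}
By covariance, continuity and linearity, we may take $a=0$ and $f,g$ as in Lemma~\ref{lem:H}. Then Lemma~\ref{lem:comm} applies with $\eta=f^+$, $\xi=g^+$. For $\Psi=\psi_1\ot\dots\ot\psi_n$, contracting the tensor factors one after the other from the left gives
\[
\langle\Psi,K_n\Psi\rangle=\langle f^+,R_{\psi_n}\cdots R_{\psi_1}g^+\rangle.
\]
This is real by Lemma~\ref{lem:H}. So $K_n-K_n^*$ has expectation value zero in every product vector, and polarization in each $\psi_k$ in turn shows $K_n=K_n^*$.
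\end{proof}

\section{Field algebras and asymptotic commutators}

A product of $k$ operators $\phi(f)$ or $\phi'(f)$ has norm at most $C^k\sqrt{(n+k)!}$ on $\Hil_n$, so the exponential series of the fields converge absolutely on $\DD$. By Nelson's theorem \cite[Thm.~X.39]{RS}, a symmetric operator with a dense set of analytic vectors is essentially selfadjoint. We can therefore define
\begin{align*}
\F(W_L+a)&:=\{e^{i\phi(f)}:f=f^*,\ \supp f\subset W_L+a\}'',\\
\F(W_R+b)&:=\{e^{i\phi'(f)}:f=f^*,\ \supp f\subset W_R+b\}''.
\end{align*}
The algebra of a double cone $O=(W_L+a)\cap(W_R+b)$ is $\F(O):=\F(W_L+a)\cap\F(W_R+b)$. These algebras are translation covariant and stable under conjugation with $V(g)$.

For bounded $A$, we put $A(x):=U(x)AU(x)^{-1}$ and $A(h):=\int d^2x\,h(x)A(x)$. We read $[A,\phi(f)]$ as the form $\langle\Phi,A\phi(f)\Psi\rangle-\langle\phi(f^*)\Phi,A\Psi\rangle$ on $\DD\times\DD$. If $Q_r$ projects onto particle numbers $\leq r$, then
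\begin{equation}\label{eq:bound}
\|Q_r[A,\phi(f)]Q_r\|\leq2\sqrt{r+1}\,\|A\|\,(\|f^+\|+\|f^-\|),
\end{equation}
and the same holds for $\phi'$. In the rest of this section, $A\in\F(O)$ with $O$ as above.

\begin{lemma}\label{lem:local}
We have $[A(x),\phi(f)]=0$ if $\supp f-x\subset W_L+b$, and $[A(x),\phi'(f)]=0$ if $\supp f-x\subset W_R+a$.
\end{lemma}
\begin{proof}
For $f=f^*$, $g=g^*$ as in Theorem~\ref{thm:wedge} and $\Phi,\Psi\in\DD$, expanding the exponentials gives $\langle e^{-i\phi'(f)}\Phi,e^{i\phi(g)}\Psi\rangle=\langle e^{-i\phi(g)}\Phi,e^{i\phi'(f)}\Psi\rangle$. So $\F(W_L+y)$ and $\F(W_R+y)$ commute for every $y$. In the first case of the lemma, $A(x)$ thus commutes with $e^{is\phi(f)}$ if $f=f^*$. Differentiate at $s=0$ and extend linearly in $f$. The second case is proved in the same way.
\end{proof}

A {\em wave packet of mass $m$} is a function $h$ with $\hat h\in C_c^\infty(\Rl^2)$, together with the evolution and the velocity support
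\[
\hat h_t(p):=e^{it(p_0-\omega_m(p_1))}\hat h(p),\qquad v(h):=\{p_1/\omega_m(p_1):p\in\supp\hat h\},
\]
where $\omega_m(p_1):=(p_1^2+m^2)^{1/2}$. For $\xi\in\Hil_1$ we put $v(\xi):=\tanh(\supp\xi)$. An inequality between sets means that it holds for all their elements, and $O(|t|^{-\infty})$ means $O(|t|^{-N})$ for every $N$. The following estimate is standard \cite{Hep}.

\begin{lemma}\label{lem:packet}
If $\chi\in C_c^\infty(\Rl^2)$ equals $1$ near $\{1\}\times v(h)$, then every Schwartz seminorm of $(1-\chi(\cdot/t))h_t$ is $O(|t|^{-\infty})$. Moreover, $\|h_t\|_1=O(t^2)$ as $|t|\to\infty$.
\end{lemma}
\begin{proof}
The phase $t(p_0-\omega_m(p_1))-p\cdot x$ in the Fourier integral for $h_t(x)$ has $p$-gradient $(t-x_0,\,x_1-tp_1/\omega_m(p_1))$, and its higher derivatives are $O(|t|)$. For $p\in\supp\hat h$ and $x/t\in\supp(1-\chi)$, this gradient has length at least $c(|t|+|x|)$. Repeated integration by parts bounds $h_t(x)$ and each of its derivatives by $C_N(|t|+|x|)^{-N}$ for such $x$. The second claim follows since $h_t$ is uniformly bounded.
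\end{proof}

Given $u\in C_c^\infty(\Rl)$ and $\rho\in C_c^\infty(-m,m)$ with $\rho(0)=1$, the formula
\begin{equation}\label{eq:h}
\hat h(p):=u(\operatorname{arsinh}(p_1/m))\,\rho(p_0-\omega_m(p_1))
\end{equation}
defines a wave packet with $v(h)=\tanh(\supp u)$, $\hat h_t(p_m(\te))=u(\te)$ and $\hat h_t(-p_m(\te))=0$. Now let $\xi\in C_c^\infty(\Rl)\ot\K$. Applying this to each component, with $u=2\pi\xi^\alpha$ and $m=m_\alpha$, we obtain test functions $f_t$ with $f_t^+=\xi$ and $f_t^-=0$, so that
\begin{equation}\label{eq:stationary}
\zd(\xi)=\phi(f_t),\qquad\zd(\xi)'=\phi'(f_t)\qquad\text{for all }t\in\Rl.
\end{equation}
The components of $f_t$ are evolved wave packets with velocity supports in $v(\xi)$. In order to use \eqref{eq:stationary} for vectors created by local operators, we check that these are smooth.

\begin{lemma}\label{lem:smooth}
The single particle component $(A\Om)_1$ is a smooth function.
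\end{lemma}
\begin{proof}
Take $\xi=u\ot e^\alpha$ in \eqref{eq:stationary}, and let $g_s$ be the translate of $f_0$ by $x_s:=(0,s)$. Then
\[
\langle A\Om,U(x_s)\xi\rangle=\langle\Om,[A^*,\phi(g_s)]\Om\rangle=\langle\Om,[A^*,\phi'(g_s)]\Om\rangle.
\]
Up to an error $O(|s|^{-\infty})$ in Schwartz space, $g_s$ is supported in $W_R+a$ as $s\to+\infty$, and in $W_L+b$ as $s\to-\infty$. By Lemma~\ref{lem:local} and \eqref{eq:bound}, the left hand side is $O(|s|^{-\infty})$. But it is the Fourier transform of $\overline{(A\Om)_1^\alpha}\,u/\omega_{m_\alpha}$ in the variable $p_1=m_\alpha\sinh\te$. So this function is smooth for every $u\in C_c^\infty(\Rl)$.
\end{proof}

\begin{proposition}\label{prop:asymp}
Let $h$ be a wave packet and $\xi\in C_c^\infty(\Rl)\ot\K$. Suppose that either
\[
v(\xi)<v(h)\text{ and }Z=\zd(\xi),\qquad\text{or}\qquad v(\xi)>v(h)\text{ and }Z=\zd(\xi)'.
\]
If $\Psi$ has bounded energy, the vectors $[A(h_t),Z]\Psi$ lie in one space $Q_r\Hil$, and they are $O(|t|^{-\infty})$ as $t\to+\infty$. The same holds for $t\to-\infty$ if both inequalities are reversed.
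\end{proposition}
\begin{proof}
The energy-momentum transfer of $A(h_t)$ lies in the compact set $\supp\hat h$, and $Z$ also raises the energy by a bounded amount. Since the masses are positive, bounded energy implies bounded particle number. Hence $[A(h_t),Z]\Psi=Q_r[A(h_t),Z]Q_r\Psi$ with $r$ independent of $t$.

In the first case, write $Z=\phi(f_t)$ as in \eqref{eq:stationary}. Choose $\chi,\chi'\in C_c^\infty(\Rl^2)$ equal to $1$ near $\{1\}\times v(h)$ and $\{1\}\times v(\xi)$, respectively, with supports so small that the compact set $X:=\supp\chi'-\supp\chi$ lies in $W_L$. By \eqref{eq:bound} and Lemma~\ref{lem:packet}, replacing $h_t$ by $\chi(\cdot/t)h_t$ and $f_t$ by $\chi'(\cdot/t)f_t$ changes $Q_r[A(h_t),\phi(f_t)]Q_r$ by $O(|t|^{-\infty})$. For large $t$ we have $tX\subset W_L+b$, and the modified commutator vanishes by Lemma~\ref{lem:local}.

In the second case, $Z=\phi'(f_t)$ and $X\subset W_R$, so that $tX\subset W_R+a$ for large $t$. For $t\to-\infty$, note that multiplication by $t<0$ exchanges $W_L$ and $W_R$.
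\end{proof}

\section{Collision states and the scattering operator}

A {\em Haag-Ruelle operator} is a family $B_t=A(h_t)$, where $A$ lies in some double cone algebra, $h$ is a wave packet of mass $m$, and $\psi:=A(h)\Om$ is a single particle vector of mass $m$. In this situation,
\[
B_t\Om=\psi\quad\text{for all }t,\qquad\|B_t\|=O(t^2).
\]
Each non-zero component of $\psi$ is the corresponding component of $(A\Om)_1$ multiplied by $\hat h(p_m(\te))$. So $v(\psi)\subset v(h)$, and $\psi\in C_c^\infty(\Rl)\ot\K$ by Lemma~\ref{lem:smooth}.

The outgoing and incoming collision states are by definition the limits
\begin{equation}\label{eq:collision}
(\psi_1\times\dots\times\psi_n)_{\out/\inc}:=\lim_{t\to\pm\infty}B_{1,t}\cdots B_{n,t}\Om
\end{equation}
for Haag-Ruelle operators with pairwise disjoint velocity supports $v(h_k)$. We do not presuppose that these limits exist or that they depend only on the $\psi_k=B_{k,t}\Om$.

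\begin{proposition}\label{prop:insert}
Let $B_{1,t},\dots,B_{n,t}$ be Haag-Ruelle operators with $v(h_1)<\dots<v(h_n)$. Then, for every $\pi\in\frS_n$,
\[
B_{\pi(1),t}\cdots B_{\pi(n),t}\Om=
\begin{cases}
|\psi_1\cdots\psi_n\rangle+O(|t|^{-\infty}),&t\to+\infty,\\
|\psi_n\cdots\psi_1\rangle+O(|t|^{-\infty}),&t\to-\infty.
\end{cases}
\]
\end{proposition}
\begin{proof}
We use induction in $n$, the case $n=1$ being clear. Consider $t\to+\infty$, and put $k:=\pi(1)$ and
\[
Y:=\zd(\psi_1)\cdots\zd(\psi_{k-1})\;\zd(\psi_n)'\cdots\zd(\psi_{k+1})'.
\]
By \eqref{eq:words}, $Y\psi_k$ is the word $|\psi_1\cdots\psi_n\rangle$, and $Y\Om$ is the same word without the letter $\psi_k$. The induction hypothesis and $\|B_{k,t}\|=O(t^2)$ therefore give
\begin{align*}
B_{\pi(1),t}\cdots B_{\pi(n),t}\Om&=B_{k,t}Y\Om+O(|t|^{-\infty})\\
&=Y\psi_k+[B_{k,t},Y]\Om+O(|t|^{-\infty}).
\end{align*}
Denoting the factors of $Y$ by $Z_1,\dots,Z_{n-1}$, we have
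\[
[B_{k,t},Y]\Om=\sum_{j=1}^{n-1}Z_1\cdots Z_{j-1}\,[B_{k,t},Z_j]\,Z_{j+1}\cdots Z_{n-1}\Om.
\]
The unprimed factors are slower than $B_{k,t}$ and the primed ones are faster. So Proposition~\ref{prop:asymp} applies to each commutator, which acts on a vector of bounded energy. As $Z_1\cdots Z_{j-1}$ is bounded on $Q_r\Hil$, the sum is $O(|t|^{-\infty})$. For $t\to-\infty$, the same argument applies with $Y:=\zd(\psi_n)\cdots\zd(\psi_{k+1})\,\zd(\psi_1)'\cdots\zd(\psi_{k-1})'$.
\end{proof}

We can now prove the inverse scattering theorem. Let $\iota\in\frS_n$ be the reversal $\iota(k)=n+1-k$, and let $|\psi_1\cdots\psi_n\rangle^+:=\sqrt{n!}\,P_n^+(\psi_1\ot\dots\ot\psi_n)$ denote words in the Bose Fock space. These do not depend on the order of their letters.

\begin{theorem}\label{thm:main}
Let $S$ be an S-matrix, and suppose that $\F(O)\Om$ is dense in $\Hil$ for some double cone $O$.
\begin{romanlist}
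\item The limits \eqref{eq:collision} exist, and the outgoing as well as the incoming $n$-particle states are total in $\Hil_n$. There are unique unitaries $W_\out,W_\inc:\Hil^+\to\Hil$ with
\begin{equation}\label{eq:moller}
W_{\out/\inc}|\psi_1\cdots\psi_n\rangle^+=(\psi_1\times\dots\times\psi_n)_{\out/\inc}.
\end{equation}
In particular, the model is asymptotically complete.
\item For arbitrary $\psi_k\in\Hil_1$ with $v(\psi_1)<\dots<v(\psi_n)$,
\[
W_\out|\psi_1\cdots\psi_n\rangle^+=|\psi_1\cdots\psi_n\rangle,\qquad W_\inc|\psi_1\cdots\psi_n\rangle^+=|\psi_n\cdots\psi_1\rangle.
\]
\item The scattering operator ${\rm S}:=W_\out^*W_\inc$ acts on $\Hil_n^+$ by multiplication with the matrix given, for $\te_{\pi(1)}<\dots<\te_{\pi(n)}$, by
\begin{equation}\label{eq:Sn}
{\rm S}_n(\bte)^{\alpha_1\dots\alpha_n}_{\beta_1\dots\beta_n}=S_n^\iota(\te_{\pi(1)},\dots,\te_{\pi(n)})^{\alpha_{\pi(1)}\dots\alpha_{\pi(n)}}_{\beta_{\pi(n)}\dots\beta_{\pi(1)}}.
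\end{equation}
\end{romanlist}
\end{theorem}
\begin{proof}
For $\Psi^+\in\Hil_n^+$, define $W_{\out/\inc}\Psi^+$ as the element of $\Hil_n$ which agrees with $\Psi^+$ on $E_{\out/\inc}$. By Lemma~\ref{lem:chamber}, applied to $S$ and to the flip, these maps are unitary, and they send $P_n^+\Phi$ to $P_n\Phi$ if $\Phi$ vanishes outside $E_{\out/\inc}$. So they satisfy {\em ii)}.

{\em i)} Proposition~\ref{prop:insert} and {\em ii)} give \eqref{eq:moller} whenever the $v(h_k)$ are ordered after some permutation. If they are only disjoint, split each $\hat h_k$ by a smooth partition of unity in $p_1$ into finitely many pieces, whose velocity supports have diameter less than the mutual distances of the $v(h_k)$. The pieces again define Haag-Ruelle operators, and \eqref{eq:moller} follows by multilinearity.

It remains to see that the vectors $|\psi_1\cdots\psi_n\rangle^+$ occurring in \eqref{eq:moller} are total in $\Hil_n^+$. For $A\in\F(O)$ and $q\in\Q$, the average
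\[
A_q:=\dim\K_q\int_Gdg\;\overline{\operatorname{tr}V_{1,q}(g)}\;V(g)AV(g)^{-1}
\]
lies in $\F(O)$, and $A_q\Om$ is the part of $A\Om$ with charge $q$. Let $I\subset\Rl$ be an open interval and $u\in C_c^\infty(I)$, and define $h$ by \eqref{eq:h} with $m=m(q)$. If $\supp\rho$ is small enough, $\supp\hat h$ meets the spectrum in the sector $q$ only on the isolated mass shell. Since the mass operator has no eigenvectors in $\Hil_n$ for $n\geq2$, $A_q(h_t)$ is then a Haag-Ruelle operator, with $v(h)\subset\tanh I$ and $\psi=u\cdot(A_q\Om)_1$. By cyclicity, these vectors are total in $L^2(I)\ot\K$ as $A,q,u$ vary.

Countably many boxes $I_1\times\dots\times I_n$ with $I_1<\dots<I_n$ cover $E_\out$. So the tensor products $\psi_1\ot\dots\ot\psi_n$ arising from Haag-Ruelle operators with $v(h_1)<\dots<v(h_n)$ are total in $L^2(E_\out)\ot\K^{\ot n}$, and Lemma~\ref{lem:chamber} gives the claim.

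{\em iii)} Let $\Psi^+\in\Hil_n^+$ and $\Psi:=W_\inc\Psi^+$. Then $\Psi$ agrees with $\Psi^+$ on $E_\inc$ and with ${\rm S}\Psi^+$ on $E_\out$. If $\bte\pi\in E_\out$, then $\bte\pi\iota\in E_\inc$. Using $\Psi=D_n(\iota)\Psi$ and the Bose symmetry of ${\rm S}\Psi^+$ and $\Psi^+$, we find for almost all such $\bte$
\[
({\rm S}\Psi^+)^\balpha(\bte)=\Psi^{\balpha\pi}(\bte\pi)=S_n^\iota(\bte\pi)^{\balpha\pi}_{\bbeta\pi\iota}\,\Psi^{\bbeta\pi\iota}(\bte\pi\iota)=S_n^\iota(\bte\pi)^{\balpha\pi}_{\bbeta\pi\iota}\,(\Psi^+)^\bbeta(\bte),
\]
where multi-indices are permuted like rapidities. This is \eqref{eq:Sn}.
\end{proof}

Since $\iota$ is a product of $n(n-1)/2$ neighbouring transpositions, \eqref{eq:Sn} contains one factor $S$ for each pair of particles. For $n=2$ it reads
\[
{\rm S}_2(\te_1,\te_2)^{\alpha_1\alpha_2}_{\beta_1\beta_2}=
\begin{cases}
S^{\alpha_1\alpha_2}_{\beta_2\beta_1}(\te_2-\te_1),&\te_1<\te_2,\\
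S^{\alpha_2\alpha_1}_{\beta_1\beta_2}(\te_1-\te_2),&\te_2<\te_1.
\end{cases}
\]
If $\psi_k=f_k^+$ and $f_k^-=0$, the two vectors in {\em ii)} are $\phi(f_1)\cdots\phi(f_n)\Om$ and $\phi(f_n)\cdots\phi(f_1)\Om$, which is the form of the collision states given in \cite[Prop.~5.1]{LS}.

\section{Conclusions}

We have recovered wedge-locality, asymptotic completeness and the scattering operator for all S-matrices and particle spectra admitted in \cite{LS}. In the proof, each of the main assumptions has a single task. The Yang-Baxter equation provides the Fock space, and crossing symmetry enters only in Lemma~\ref{lem:H}~{\em ii)}. Cyclicity of the vacuum and the isolation of the mass shells serve only to supply sufficiently many Haag-Ruelle operators. General scattering theory is not needed because the limits are exhibited explicitly, so that their symmetry and their scalar products can be read off.

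We have not addressed the question for which $S$ the vacuum is cyclic for a double cone algebra. The modular nuclearity condition is a sufficient criterion \cite{BL,Le08}, and it is investigated for matrix-valued $S$ in \cite{AL}. Wherever it can be verified, Theorem~\ref{thm:main} applies.

\end{document}
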